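\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{pf}{\noindent{\sc Proof. }}{{\hfill$\Box$}\par\medskip}
\newenvironment{pfof}[1]{\par\medskip\noindent{\sc Proof of #1. }}{{\hfill$\Box$}\par\medskip}
\newcounter{mycount}
\newenvironment{mylist}{\begin{list}{{\rm(\roman{mycount})}}{\usecounter{mycount}\itemsep 0pt}}{\end{list}}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\prob}{{\mathbf P}}
\newcommand{\expe}{{\mathbf E}}
\newcommand{\leb}{{\mathcal L}}
\newcommand{\ind}{{\mathbf 1}}

\title{Tail Bounds for the Stable Allocation\\ via the Harris Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the stable marriage of Poisson and Lebesgue, each point of a Poisson
process of unit intensity in $\rd$ competes for a territory of volume
$\alpha$. Hoffman, Holroyd and Peres proved exponential tail bounds on the
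allocation distances for $\alpha\neq1$, and a power law bound for $\alpha=1$
and $d=1$. We give a short proof of both results.

For $\alpha\ne 1$ we apply the Harris inequality to many translates of the
event in question, and compare volumes. This gives an explicit decay rate.
Letting $\alpha\searrow1$ then gives a power law at criticality, with a better
exponent and in every dimension.
\end{abstract}

\section{Introduction}

We begin by recalling the model of Hoffman, Holroyd and Peres \cite{hhp,hhp2}.
Points of $\rd$, where $d\ge1$, are {\bf sites}, $\leb$ denotes volume, and
$B(x,r)$ is the open Euclidean ball, with $B(x,\infty)=\rd$. Fix a locally
finite set $\Xi\subset\rd$ of {\bf centers} and an {\bf appetite}
$\alpha\in(0,\infty)$. A measurable map $\psi:\rd\to\Xi\cup\{\infty,\Delta\}$
is an {\bf allocation} if $\psi^{-1}(\Delta)$ is null and the {\bf territory}
$\psi^{-1}(\xi)$ of each center $\xi$ has volume at most $\alpha$. A center
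whose territory has volume less than $\alpha$ is {\bf unsated}. The value
$\psi(x)=\infty$ means that no center claims $x$, and we then put
$|x-\psi(x)|=\infty$.

\paragraph{Definition of stability.}
Suppose that $\psi(x)\notin\{\xi,\Delta\}$. The site $x$ {\bf desires} the
center $\xi$ if $|x-\xi|<|x-\psi(x)|$. The center $\xi$ {\bf covets} $x$ if it
is unsated, or if its territory contains a site farther from it than $x$ is.
The allocation is {\bf stable} if no site desires a center that covets it.
\hfill$\Diamond$

\medskip
Throughout, $\Pi$ is a Poisson process of intensity $1$, regarded as a random
set, and $\Pi(A)$ is the number of its points in $A$. We write
$\Pi^*=\Pi\cup\{0\}$ for the Palm process. Almost surely the stable allocation
to $\Pi$ is unique up to null sets \cite[Theorem 3]{hhp}. So any measurable,
translation-equivariant choice $\psi(\,\cdot\,;\Xi)$ of stable allocations
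gives a.s.\ the same values to
$$X=|\psi(0;\Pi)|\qquad\text{and}\qquad
R^*=\operatorname*{ess\,sup}_{x:\ \psi(x;\Pi^*)=0}|x|.$$
These are the distance traveled by a typical site and the radius of a typical
territory. We prove the following three theorems, which contain Theorems 1--3
of \cite{hhp2}.

\begin{thm}[critical upper bound]\label{crit}
Let $\alpha=1$. In every dimension, $\expe (R^*)^\nu<\infty$ for $0<\nu<d/6$,
and $\expe X^\nu<\infty$ for $0<\nu<d/2$.
\end{thm}

For $\alpha\neq1$ define the positive constants
$$q(\alpha)=\frac{\alpha-1-\log\alpha}{\alpha},\qquad
\kappa=\kappa(d,\alpha)=\big(2/\sqrt d\,\big)^d\,q(\alpha).$$

\begin{thm}[non-critical upper bounds]\label{noncrit}
In every dimension, and for every $c<\kappa$:
\begin{mylist}
\item if $\alpha>1$ then $\expe e^{cX^d}<\infty$;
\item if $\alpha<1$ then $\expe e^{c(R^*)^d}<\infty$.
\end{mylist}
\end{thm}

\begin{thm}[supercritical rigidity]\label{rigid}
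For $\alpha>1$, the center $0$ of $\Pi^*$ is unsated with probability at most
$2\cdot4^d(\alpha-1)^{1/3}$.
\end{thm}

\paragraph{Remarks.}
In \cite{hhp2}, Theorem \ref{crit} is proved for $d=1$ and $\nu=1/18$, by
encoding the allocation in a random walk and applying fluctuation theory.
Theorems \ref{noncrit} and \ref{rigid} are proved there without explicit rates.
That argument rests on a continuity theorem for stable allocations, which
supplies large boxes in which the allocation is nearly determined locally.
D\'{\i}az Pach\'on \cite{diaz} follows the same route for random appetites.

Holroyd, Pemantle, Peres and Schramm \cite{hpps} proved a tail bound
$Cr^{-s(d)}$ for two-color stable matching, with $s(1)=1/2$,
$s(2)=0.496\ldots$ and $s(d)<1$ for all $d$, and noted that it extends to $X$.
For $d=1$ their bound on $X$ is sharper than Theorem \ref{crit-tail} below by a
factor $\sqrt{\log r}$. Klatt, Last and Yogeshwaran \cite{kly} combined ideas
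from \cite{hpps} with a concentration inequality for Lipschitz functionals to
obtain an exponential bound for the stable matching of a lattice to a denser
Poisson or determinantal process. Since $\expe X^{d/2}=\infty$ for $\alpha=1$
and $d=1,2$ \cite[Theorem 7]{hhp}, Theorem \ref{crit} determines exactly which
positive moments of $X$ are finite in these two dimensions.

Our starting point is the volume comparison in \cite[Proposition 11]{hhp2}. If
$X\ge r$, then all centers in $B(0,r)$ satisfy their appetites inside
$B(0,2r)$. Counting centers shows that this is unlikely when $\alpha>2^d$. The
factor $2^d$ is a boundary effect, and it disappears if we ask for the same
event at every point of a very large grid. Because the event is monotone, the
Harris inequality turns a bound for the whole grid into a bound for one point.
This use of positive correlation is akin to the square root trick of
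percolation theory (see \cite{grimmett}). It removes any need to approximate
the allocation locally. We neither use nor reprove the continuity theorem of
\cite{hhp2} or its extension of the critical bound to renewal processes.

We shall use two standard properties of the Poisson process; see
\cite[Theorems 20.4 and 4.1]{lp}. Call an event increasing if it is preserved
by adding points, and decreasing if it is preserved by removing points. The
{\bf Harris inequality} states that
$\prob(A_1\cap\dots\cap A_k)\ge\prob(A_1)\cdots\prob(A_k)$ if the events are
all increasing or all decreasing. The {\bf Mecke formula} states that for
measurable $f\geq0$,
$$\expe\sum_{\eta\in\Pi}f(\eta,\Pi)=\int_{\rd}\expe f(\eta,\Pi\cup\{\eta\})\,d\eta.$$

For $r\in(0,\infty]$, define the {\bf hunger} of a center $\xi$ at distance $r$
by
$$h_r(\xi)=\alpha-\leb\big[\psi^{-1}(\xi)\cap B(\xi,r)\big].$$
When the set of centers needs to be specified, we write it after a semicolon.
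Put $H_r=h_r(0;\Pi^*)$, and note that
\begin{equation}\label{RH}
R^*>r\quad\text{implies}\quad H_r>0.
\end{equation}

Everything we need about stable allocations is in the next lemma. Parts (i) and
(ii) express stability, and (iii) is a form of
\cite[Propositions 21 and 22]{hhp}. A direct proof is given in Section
\ref{sec:mono}.

\begin{lemma}[monotonicity]\label{mono}
To each $\Xi$ and $\alpha$ one can assign a stable allocation $\psi$ and a
function $D:\rd\to[0,\infty]$, both measurable in $(x,\Xi)$ and
translation-equivariant, such that $D(x)=|x-\psi(x)|$ whenever
$\psi(x)\ne\Delta$, and the following hold for all $\xi\in\Xi$ and
$r\in(0,\infty]$.
\begin{mylist}
\item $h_r(\xi)=\big(\alpha-\leb\{x\in B(\xi,r):|x-\xi|\le D(x)\}\big)^+$.
\item If $h_r(\xi)>0$ then $D(x)\le|x-\xi|$ for every $x\in B(\xi,r)$.
\item Adding centers or increasing $\alpha$ can only decrease $D$, and can only
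increase $h_r(\xi)$.
\end{mylist}
\end{lemma}

We always use this version of the allocation. In particular $X=D(0;\Pi)$ a.s.

\section{Supercritical Bound}\label{sec:super}

Theorem \ref{noncrit}(i) follows by integrating this estimate.

\begin{thm}\label{super}
If $\alpha>1$ then $\prob(X\ge r)\le e^{-\kappa r^d}$ for all $r>0$.
\end{thm}

The following notation serves both this section and the next. Fix
$r\in(0,\infty)$ and let $s=2r/\sqrt d$, so that the cube $Q=(-s/2,s/2)^d$ lies
in $B(0,r)$. For a positive integer $n$ let
$$Z=\{s,2s,\dots,ns\}^d,\qquad \Lambda=Z+Q,\qquad \Lambda^+=\Lambda+B(0,r).$$
Then $\leb\Lambda=(ns)^d$ and $(ns)^d\le\leb\Lambda^+\le(ns+2r)^d$, so
$n^{-d}\leb\Lambda^+\to s^d$ as $n\to\infty$. Also, a Poisson variable $N$ of
mean $\mu$ satisfies
\begin{equation}\label{poisson}
\expe\,\alpha^{t-N}=\exp\big[t\log\alpha+\mu(\alpha^{-1}-1)\big].
\end{equation}
By Markov's inequality, this is an upper bound on $\prob(N\le t)$ when
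$\alpha>1$, and on $\prob(N\ge t)$ when $\alpha<1$.

\begin{pfof}{Theorem \ref{super}}
For $z\in Z$ let $A_z=\{D(z;\Pi)\ge r\}$. Each of these events has probability
$\prob(X\ge r)$, and is decreasing by Lemma \ref{mono}(iii).

Suppose that they all occur. Any center $\xi\in\Lambda$ has
$|z-\xi|<r\le D(z)$ for some $z\in Z$, so $h_r(\xi)=0$ by Lemma
\ref{mono}(ii). Thus each center in $\Lambda$ owns volume $\alpha$ inside
$\Lambda^+$, and so $\alpha\Pi(\Lambda)\le\leb\Lambda^+$. By the Harris
inequality and \eqref{poisson},
$$\prob(X\ge r)^{n^d}\le\prob\Big(\Pi(\Lambda)\le\frac{\leb\Lambda^+}{\alpha}\Big)
\le\exp\Big[\frac{\log\alpha}{\alpha}\,\leb\Lambda^++(\alpha^{-1}-1)\,\leb\Lambda\Big].$$
Raise both sides to the power $n^{-d}$ and let $n\to\infty$. The right side
tends to $e^{-q(\alpha)s^d}=e^{-\kappa r^d}$.
\end{pfof}

\section{Subcritical Bound}

Exchanging the roles of sites and centers gives the next estimate, and with it
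Theorem \ref{noncrit}(ii).

\begin{thm}\label{sub}
If $\alpha<1$ then $\prob(R^*>r)\le\alpha^{-1}e^{-\kappa r^d}$ for all $r>0$.
\end{thm}

\begin{pf}
For $z\in Z$ let $A_z=\{h_r(z;\Pi\cup\{z\})>0\}$. Each of these events has
probability $\prob(H_r>0)$, and is increasing by Lemma \ref{mono}(iii).

Suppose that they all occur, and consider the allocation to $\Pi\cup Z$. By
Lemma \ref{mono}(iii) it has $h_r(z)>0$ for all $z\in Z$, so $D<r$ on $\Lambda$
by Lemma \ref{mono}(ii). Thus almost all of $\Lambda$ is owned by centers in
$\Lambda^+$, and so $\leb\Lambda\le\alpha(\Pi(\Lambda^+)+n^d)$. By the Harris
inequality and \eqref{poisson},
\begin{align*}
\prob(H_r>0)^{n^d}&\le\prob\Big(\Pi(\Lambda^+)\ge\frac{\leb\Lambda}{\alpha}-n^d\Big)\\
&\le\alpha^{-n^d}\exp\Big[\frac{\log\alpha}{\alpha}\,\leb\Lambda+(\alpha^{-1}-1)\,\leb\Lambda^+\Big].
\end{align*}
Raise both sides to the power $n^{-d}$, let $n\to\infty$, and use \eqref{RH}.
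\end{pf}

\section{Site to Center Comparison}

For Theorems \ref{crit} and \ref{rigid} we must transfer information from sites
to centers. The first step is the mass transport identity of
\cite[Lemma 16]{hhp}.

\begin{lemma}[mean hunger]\label{mean}
For all $\alpha$ and all $r\in(0,\infty]$,
$$\expe H_r=\alpha-1+\prob(X\ge r).$$
\end{lemma}

\begin{pf}
By the Mecke formula and translation by $-\eta$,
$$\prob(X<r)=\expe\sum_{\eta\in\Pi\cap B(0,r)}\ind[\psi(0;\Pi)=\eta]
=\int_{B(0,r)}\prob\big(\psi(-\eta;\Pi^*)=0\big)\,d\eta.$$
The integral equals $\alpha-\expe H_r$.
\end{pf}

A small mean does not by itself prevent $H_r$ from being often positive but
tiny. To exclude this we insert a competitor near the origin, which takes away
a definite amount of territory.

\begin{lemma}[positive hunger]\label{insert}
If $\alpha\ge1$, and $r\in(0,\infty]$ satisfies $\leb B(0,r)\ge1$, then
$$\prob(H_r>0)\le2\cdot4^d\,(\expe H_r)^{1/3}.$$
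\end{lemma}

\begin{pf}
We may assume that $p=\prob(H_r>0)$ is positive. Choose $\delta$ so that
$K=B(0,8\delta)$ has volume $p/2$, and let $b=\leb B(0,\delta)=8^{-d}p/2$. Then
$K\subset B(0,r)$, and the event $G=\{H_r>0,\ \Pi(K)=0\}$ has probability at
least $p/2$. We claim that
\begin{equation}\label{gain}
h_r(0;\Pi^*\cup\{\eta\})\ge b\quad\text{on $G$, whenever }2\delta<|\eta|<3\delta.
\end{equation}

To see this, consider the set $U=\{x\in B(0,r):|x|\le D(x)\}$. Before $\eta$ is
added to $\Pi^*$, we have $\leb U<\alpha$ by Lemma \ref{mono}(i). Moreover $U$
contains almost every site of $B(\eta,\delta)\subset B(0,4\delta)$, since $0$
is the nearest center to such sites. After $\eta$ is added, we have
$h_\delta(\eta)\ge\alpha-b>0$, so Lemma \ref{mono}(ii) gives $D(x)<\delta<|x|$
for $x\in B(\eta,\delta)$. Hence $U$ loses this ball, and by Lemma
\ref{mono}(iii) it gains nothing. Now Lemma \ref{mono}(i) yields \eqref{gain}.

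The annulus in \eqref{gain} has volume $(3^d-2^d)b\ge b$. So by the Mecke
formula,
\begin{align*}
\expe H_r\ge\expe\big[H_r;\ \Pi(K)=1\big]
&=\int_K\expe\big[h_r(0;\Pi^*\cup\{\eta\});\ \Pi(K)=0\big]\,d\eta\\
&\ge b^2\,\prob(G)\ge\frac{p^3}{8\cdot64^d},
\end{align*}
which is the required inequality.
\end{pf}

\section{Critical Bound and Supercritical Rigidity}

Theorem \ref{crit} follows by integrating these tail bounds.

\begin{thm}\label{crit-tail}
Let $\alpha=1$. There exists $C=C(d)$ such that for all $r\ge2$,
$$\prob(X\ge r)\le C\Big(\frac{\log r}{r^d}\Big)^{1/2}\qquad\text{and}\qquad
\prob(R^*>r)\le C\Big(\frac{\log r}{r^d}\Big)^{1/6}.$$
\end{thm}

\begin{pf}
It suffices to consider large $r$. Indicate the appetite by a subscript on
$\prob$ and $\expe$, and let $s=2r/\sqrt d$ and $0<\epsilon\le1$. Hunger
increases with the appetite by Lemma \ref{mono}(iii), so Lemma \ref{mean} and
Theorem \ref{super} give
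$$\prob_1(X\ge r)=\expe_1H_r\le\expe_{1+\epsilon}H_r
=\epsilon+\prob_{1+\epsilon}(X\ge r)\le\epsilon+e^{-q(1+\epsilon)s^d}.$$
We have $q(1+\epsilon)\ge\frac12(\epsilon^2/2-\epsilon^3/3)\ge\epsilon^2/12$.
With $\epsilon^2=12d\,s^{-d}\log r$, the right side is therefore at most
$\epsilon+r^{-d}$. This proves the first bound, and the same bound on
$\expe_1H_r$. The second follows from \eqref{RH} and Lemma \ref{insert}.
\end{pf}

\begin{pfof}{Theorem \ref{rigid}}
Theorem \ref{super} shows that $X<\infty$ a.s., so $\expe H_\infty=\alpha-1$ by
Lemma \ref{mean}. The center $0$ is unsated exactly when $H_\infty>0$. Apply
Lemma \ref{insert} with $r=\infty$.
\end{pfof}

\section{Proof of Monotonicity}\label{sec:mono}

The construction below is the center-optimal Gale--Shapley algorithm
\cite{gs,hhp}, written as the iteration of a monotone map. This viewpoint is
well known for finite marriage problems; see \cite{fleiner}.

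\begin{pfof}{Lemma \ref{mono}}
For measurable $f:\rd\to[0,\infty]$ define
\begin{align*}
v_f(\xi,t)&=\leb\{y\in B(\xi,t):|y-\xi|\le f(y)\},\\
Tf(x)&=\min\{|x-\xi|:\ \xi\in\Xi,\ v_f(\xi,|x-\xi|)<\alpha\},
\end{align*}
with $\min\emptyset=\infty$. Decreasing $f$, enlarging $\Xi$ or increasing
$\alpha$ can only decrease $Tf$. Let $D_0\equiv\infty$ and $D_{k+1}=TD_k$. By
induction, $D_k$ is non-increasing in each of $k$, $\Xi$ and $\alpha$, and is
measurable in $(x,\Xi)$ and translation-equivariant. Let $D=\lim_kD_k$ and
$v=v_D$. For finite $t$ we have $v_{D_k}(\xi,t)\downarrow v(\xi,t)$, so
$v(\xi,t)<\alpha$ if and only if $v_{D_k}(\xi,t)<\alpha$ for some $k$. Hence
$TD=\inf_kTD_k=D$. In particular,
\begin{equation}\label{fixed}
v(\xi,|x-\xi|)<\alpha\quad\text{implies}\quad D(x)\le|x-\xi|.
\end{equation}

Put $\psi=\Delta$ on the null set of sites that are equidistant from two
centers. At any other site $x$, let $\psi(x)$ be the center attaining the
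minimum in $TD(x)$, or $\infty$ if there is none. For such $x$ we have
$D(x)=|x-\psi(x)|$, and
$$\psi(x)=\xi\quad\text{if and only if}\quad
|x-\xi|\le D(x)\ \text{ and }\ v(\xi,|x-\xi|)<\alpha.$$
The function $v(\xi,\cdot)$ is continuous, non-decreasing and zero at $0$. So
the last condition says that $|x-\xi|<\rho$, where $\rho$ is the first point at
which $v(\xi,\cdot)$ reaches $\alpha$, or $\infty$ if it never does. Therefore
$$\leb\big[\psi^{-1}(\xi)\cap B(\xi,r)\big]=v(\xi,r\wedge\rho)=v(\xi,r)\wedge\alpha
\qquad\text{for all }r\in(0,\infty].$$
This shows that $\psi$ is an allocation, and proves (i). Part (ii) follows from
(i) and \eqref{fixed}. In (iii), the function $D$ inherits its monotonicity
from the $D_k$, and that of $h_r(\xi)$ then follows from (i).

It remains to check stability. Suppose that $\xi$ covets $x$. Then
$v(\xi,t)<\alpha$ for some $t>|x-\xi|$: take $t=\infty$ if $\xi$ is unsated,
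and otherwise take the distance from $\xi$ to a farther site of its territory.
By \eqref{fixed} we get $D(x)\le|x-\xi|$, so $x$ does not desire $\xi$.
\end{pfof}

\section*{Open Problems}

Both questions are parts of problems posed in \cite{hhp2}.

\begin{mylist}
\item {\bf Critical distance in high dimensions.} For $\alpha=1$ and $d\ge3$,
the moment $\expe X^\nu$ is finite for $0<\nu<d/2$ by Theorem \ref{crit}, and
infinite for $\nu=d$ by \cite[Theorem 7]{hhp}. Where is the threshold?

\item {\bf Critical radius.} Lemma \ref{insert} costs a factor of $3$ in the
exponent. Do $X$ and $R^*$ in fact have the same moment threshold when
$\alpha=1$?
\end{mylist}

\begin{thebibliography}{9}

\bibitem{diaz} D.~A. D\'{\i}az Pach\'on. A note on large deviations for the
stable marriage of Poisson and Lebesgue with random appetites. arXiv:0911.1429.

\bibitem{fleiner} T.~Fleiner. A fixed-point approach to stable matchings and
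some applications. {\em Math. Oper. Res.} 28:103--126, 2003.

\bibitem{gs} D.~Gale and L.~S. Shapley. College admissions and the stability of
marriage. {\em Amer. Math. Monthly} 69:9--15, 1962.

\bibitem{grimmett} G.~Grimmett. {\em Percolation}. Second edition, Springer,
1999.

\bibitem{hhp} C.~Hoffman, A.~E. Holroyd and Y.~Peres. A stable marriage of
Poisson and Lebesgue. {\em Ann. Probab.} 34:1241--1272, 2006.

\bibitem{hhp2} C.~Hoffman, A.~E. Holroyd and Y.~Peres. Tail bounds for the
stable marriage of Poisson and Lebesgue. arXiv:math/0507324, 2005.

\bibitem{hpps} A.~E. Holroyd, R.~Pemantle, Y.~Peres and O.~Schramm. Poisson
matching. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 45:266--287, 2009.

\bibitem{kly} M.~A. Klatt, G.~Last and D.~Yogeshwaran. Hyperuniform and rigid
stable matchings. arXiv:1810.00265.

\bibitem{lp} G.~Last and M.~Penrose. {\em Lectures on the Poisson Process}.
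Cambridge University Press, 2017.

\end{thebibliography}

\end{document}
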